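# Tight Approximations for Sink Evacuation on General Graphs with Dynamic Confluent Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an undirected graph whose vertices hold people and whose edges have travel times and a common capacity. An *evacuation plan* chooses $k$ exits and posts one sign at every other vertex, which everyone must follow. Chen and Golin showed that on a tree the plan that finishes earliest can be found in polynomial time. This paper determines, up to constant factors, how well the problem can be approximated on arbitrary graphs.

If $\Delta$ is the maximum degree, we obtain ratio $O(\Delta+\log k)$ for the time at which the last person exits, and ratio $O(\Delta)$ for the sum of the exit times. Both algorithms evacuate everyone and use at most $k$ exits. When the exits are given and have $\kappa$ neighbors, we construct a single plan that is within $O(\min\{p,\log 2\kappa\})$ of optimal in every $L_p$ norm of the exit times, whatever the degree. All of these ratios are best possible unless P = NP.

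## 1 Introduction

A *dynamic flow network*, in the sense of Ford and Fulkerson [9], is a graph in which each edge has a travel time and a capacity limiting the rate at which flow may enter it. The network has *uniform capacity* if this limit is the same on all edges. Supplies start at the vertices, and queue whenever they reach an edge faster than it admits them.

In an evacuation, the supplies are people who must reach *sinks*. If flow may split and the sinks are given, a quickest evacuation can be computed in polynomial time [16]. A plan that is communicated by signs must instead be *confluent*: everyone passing through a vertex leaves it by the same edge. The *$k$-sink problem* asks for $k$ sinks and a confluent flow to them. Its *minmax* version minimizes the last exit time, and its *minsum* version minimizes the sum of the exit times.

The minmax problem is solvable in polynomial time on paths [5, 13] and, by the work of Chen and Golin [6], on trees. The minsum problem is solvable on paths [4, 13, 14]. Going beyond paths is posed as an open problem in [4, 13].

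Buildings and road networks contain cycles, and much less is known about them. If flow may split, there is an approximation scheme for minmax location with fixed $k$ [3]. For *static* confluent flows with uniform capacities and $\kappa$ given sinks, Chen, Kleinberg, Lovász, Rajaraman, Sundaram and Vetta [7] approximate congestion within $1+\ln\kappa$ and prove logarithmic hardness in directed graphs. Their algorithm does not control path lengths. With arbitrary capacities, several static versions are hard to approximate within polynomial factors [19].

The closest earlier work is by Golin, Khodabande and Qin [10], and assumes that the sink is given. For arbitrary capacities they evacuate an inverse polylogarithmic fraction of the supply in $O(\log^8 n)$ times the optimal time. Their subroutine for monotone vertex capacities, a class that includes uniform ones, routes all of the supply with polylogarithmic losses in length and congestion; the congestion bound has at least four logarithmic factors. They prove hardness $\Omega(\log n)$ for directed graphs and $3/2-\varepsilon$ for undirected graphs.

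### 1.1 Our contributions

Throughout, graphs are undirected, capacities are uniform, and $\Delta$ is the maximum degree. All algorithms are deterministic and run in time polynomial in the input length.

**Theorem 1.** *The minmax $k$-sink problem has an $O(\Delta+\log k)$-approximation algorithm. The minsum $k$-sink problem has an $O(\Delta)$-approximation algorithm.*

In particular, minsum location has a constant-factor approximation on all networks of bounded degree. When the sinks are given, the dependence on $\Delta$ disappears and one plan serves all objectives.

**Theorem 2.** *Suppose the sinks are given and $\kappa$ other vertices are adjacent to them. One can compute a plan whose exit times have $L_p$ norm within $O(\min\{p,\log 2\kappa\})$ of optimal, simultaneously for all $p\in[1,\infty]$.*

Every term in these bounds is necessary.

**Theorem 3.** *There is a constant $\alpha>0$ such that, unless P = NP, no polynomial time algorithm achieves*

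1. *ratio $\alpha\log k$ for minmax $k$-sink, even when $\Delta=3$;*
2. *ratio $\alpha\min\{p,\log\kappa\}$ for the $L_p$ norm with given sinks, for any fixed large $p$ or for $p=\infty$, even when $\Delta=3$;*
3. *ratio $\alpha\Delta$ for minmax or minsum $k$-sink, for any fixed large $\Delta$.*

The algorithm of [7] is a useful point of comparison. It has two steps.

1. Compute a splittable flow of minimum vertex congestion.
2. Round it to a confluent flow inside its own support.

Travel times obstruct the first step, since a flow made of short paths can have very long paths in its support. We use the dual prices of a minimum cost flow to find an acyclic subgraph in which *all* paths are short and the supplies still fit. The sum objective obstructs the second step, since an error proportional to the largest congestion is too much for lightly loaded exits. We round one congestion scale at a time, with a new rule whose additive error has an exponential tail.

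The resulting plan controls the whole evacuation curve. This allows us to locate sinks in two stages: first serve most of the people, then spend the remaining sinks on those left behind.

## 2 Formal definition of the evacuation problems

The input is a connected graph $G=(V,E)$ with positive integer travel times $\tau_e$, nonnegative integer weights $w_v$, and a positive integer capacity $c$. As in [14] and the extended version of [6], supply is a fluid. By measuring time in units of $1/c$, we assume $c=1$. We write $\operatorname{dist}$ for distance under $\tau$, $w(X)$ for the weight of a vertex set $X$, and $x_+=\max\{x,0\}$.

A *plan* $F$ consists of a sink set $S\subseteq V$ and one outgoing edge, the *sign*, at each other vertex, such that following signs always leads to $S$. Deleting the sinks from this forest leaves its *branches*. Let $d_F(v)$ be the length of the route from $v$ to its sink.

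At time $0$, weight $w_v$ waits at $v$. A non-sink vertex sends flow along its sign as fast as it can, at rate at most $1$. Flow exits as soon as it is at a sink. Let $N_F(t)$ be the weight that has not exited by time $t$. The $L_p$ norm of the exit times is

$$
\operatorname{cost}_p(F)=\Big(\int_0^\infty p\,t^{p-1}N_F(t)\,dt\Big)^{1/p},\qquad
\operatorname{cost}_\infty(F)=\min\{t:N_F(t)=0\}.
$$

The minmax and minsum $k$-sink problems minimize $\operatorname{cost}_\infty$ and $\operatorname{cost}_1$, respectively, over plans with at most $k$ sinks.

### 2.1 Static formulation

Up to a factor of two in time, only route lengths and branch weights matter. Define

$$
D_F(t)=w\{v:d_F(v)>t\},\qquad Q_F(t)=\sum_{\text{branches }B}(w(B)-t)_+ .
$$

**Lemma 4.** *For all $t\ge0$, $\;N_F(t)\ge\max\{D_F(t),Q_F(t)\}$ and $N_F(2t)\le D_F(t)+Q_F(t)$.*

*Proof.* The lower bound holds because weight from $v$ travels for time $d_F(v)$, and each branch empties at rate at most $1$.

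For a non-sink $v$, let $O_v(s)$ be the weight that has left $v$ by time $s$. Let $A_v(t)$ be the weight in the subtree of $v$ whose route to $v$ has length at most $t$. We show by induction from the leaves that

$$O_v(t+x)\ge\min\{A_v(t),x\}\qquad\text{for all real }t\text{ and all }x\ge0 .$$

This is clear if $t<0$, or if the queue at $v$ is nonempty throughout $[t,t+x]$. Otherwise let $t+y$ be the last moment in that interval at which the queue is empty. Summing over the children $u$ of $v$,

$$O_v(t+y)=w_v+\sum_u O_u(t-\tau_{uv}+y)\ge w_v+\sum_u\min\{A_u(t-\tau_{uv}),y\}\ge\min\{A_v(t),y\}.$$

A further $x-y$ units leave by time $t+x$, which proves the claim.

Applied to the top vertex of a branch $B$, the claim shows that at least $\min\{w\{v\in B:d_F(v)\le t\},\,t\}$ of its weight exits by time $2t$. Sum the remainders over all branches. ∎

We compare plans with length-bounded static flows, as in [8]. The *load* of a vertex is the flow leaving it.

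**Definition 1.** A *$t$-flow* to $S$ sends at most $w_v$ from each $v\notin S$ to $S$, along paths of length at most $t$, with load at most $t$ at every vertex outside $S$. It may split. Let $R_S(t)$ be the least weight that a $t$-flow leaves unsent.

The weight that exits by time $t$ under a plan $F$ with sinks $S$ forms a $t$-flow. Hence

$$N_F(t)\ge R_S(t).\tag{1}$$

## 3 Overview

Both location algorithms call a subroutine for the following problem.

| Problem | Evacuation with fixed sinks |
|---|---|
| Input | A network $G$ and a nonempty set $S\subseteq V$ |
| Output | A plan $F$ with sinks $S$ whose curve $N_F$ is close to $R=R_S$ |

Let $W=w(V\setminus S)$, which we assume is positive. Let $\kappa$ be the number of vertices outside $S$ that are adjacent to $S$, and put $\ell=\lceil\log_2 2\kappa\rceil$. For $i\ge1$ define

$$t_i=\min\{t:R(t)\le2^{-i}W\},\qquad T_i=t_i+\sum_{h=1}^{\min\{i-1,\ell\}}t_h .$$

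The minimum exists because $R$ is right-continuous and vanishes at $W+\sum_e\tau_e$. We have $t_1\ge1$. Since a $t$-flow has value at most $\kappa t$, we also have $t_1\ge 2^{-\ell}W$.

**Theorem 5.** *One can compute a plan $F$ with sinks $S$ such that $N_F(1000\,T_i)\le10\cdot2^{-i}W$ for every $i\ge1$.*

Section 4 proves this theorem. We use it in the following two forms.

**Corollary 6.** *The plan of Theorem 5 satisfies:*

(a) *$N_F(1000(\ell+1)t)\le20R(t)$ for all $t\ge0$.*

(b) *For $1\le p<\infty$ and $0<L\le\infty$,*

$$\Big(\int_0^L p\,t^{p-1}N_F(t)\,dt\Big)^{1/p}\le O(\min\{p,\ell\})\Big(\int_0^L p\,t^{p-1}R(t)\,dt\Big)^{1/p}.$$

*Proof.* (a) This is trivial if $R(t)>W/2$. If $R(t)\le2^{-i}W$, then $t_i\le t$ and $T_i\le(\ell+1)t$. Apply Theorem 5 with the largest such $i$, or let $i\to\infty$ if $R(t)=0$.

(b) By considering the first index in each sum, we get

$$N_F(t)\le20W\sum_{i:\,1000T_i>t}2^{-i},\qquad R(t)\ge\frac W2\sum_{i:\,t_i>t}2^{-i}.$$

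Put $a_i=2^{-i/p}\min\{L,t_i\}$ and $b_i=2^{-i/p}\min\{L,T_i\}$. The left integral in (b) is at most $20W\cdot1000^p\|b\|_p^p$, and the right integral is at least $(W/2)\|a\|_p^p$.

Now $b_i\le(\ell+1)a_i$ and $b_i\le\sum_{m=0}^{i-1}2^{-m/p}a_{i-m}$. By Minkowski's inequality, the second bound gives $\|b\|_p\le\|a\|_p/(1-2^{-1/p})\le2p\|a\|_p$. ∎

Theorem 2 follows from (1) and Corollary 6.

The same plan also competes with unrestricted dynamic flows. Such a flow leaves each vertex at rate at most $\Delta$, so at least $R(\Delta t)$ weight remains at time $t$. Our plan is therefore within $O(\Delta\min\{p,\log2\kappa\})$ of it. On networks of bounded degree, insisting on signs costs only a constant factor in average exit time.

## 4 Evacuation with fixed sinks

Contract $S$ to a single vertex $\rho$, keeping the shortest of any parallel edges. The $\kappa$ edges into $\rho$ are called *doors*. Each branch of a plan uses its own door.

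### 4.1 Subroutine: Pricing

Fix powers of two $1\le\theta_1\le\dots\le\theta_\ell$, to be chosen in Lemma 8. Set $s_0=0$ and $s_i=2(\theta_1+\dots+\theta_i)$, and read $1/\theta_{\ell+1}$ as $0$.

Consider the following program, in which $P$ ranges over paths to $\rho$ and $y_P\ge 0$:

$$
\begin{aligned}
\text{maximize}\quad&\sum_{v,i}s_i\,r_{v,i}-\sum_P\tau(P)\,y_P\\
\text{subject to}\quad&\sum_{P\text{ starts at }v}y_P=r_v:=\sum_{i=1}^{\ell}r_{v,i}&&(v\ne\rho),\\
&\sum_{P\ni u}y_P\le1&&(u\ne\rho),\\
&0\le r_{v,i}\le\frac{w_v}{8}\Big(\frac1{\theta_i}-\frac1{\theta_{i+1}}\Big).
\end{aligned}
$$

One can view $r_v$ as a sending rate that falls as the price of a route rises, in the spirit of [17]. The program is a minimum cost flow problem with vertex capacities. Compute an optimal solution, together with optimal dual *tolls* $z_u\ge0$ for the vertex capacities.

Let $\pi(v)$ be the least value of length plus tolls over paths from $v$ to $\rho$, including the toll at $v$. Set $\pi(\rho)=0$. Complementary slackness gives the following.

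- **(C1)** Every vertex with positive toll has load $1$ under $y$.
- **(C2)** Every path used by $y$ is cheapest for its starting vertex.
- **(C3)** If $\pi(v)<s_i$, then $r_v\ge w_v/(8\theta_i)$. If $\pi(v)>s_{i-1}$, then $r_v\le w_v/(8\theta_i)$. If $\pi(v)>s_\ell$, then $r_v=0$.

For (C3), note that $r_{v,h}$ is at its upper bound when $s_h>\pi(v)$, and is zero when $s_h<\pi(v)$.

**Definition 2.** Let $H$ be the digraph of all arcs $(u,v)$ such that $uv$ is an edge and $\pi(u)\ge\tau_{uv}+\pi(v)$. Let $M_i=w\{v\ne\rho:\pi(v)\ge s_i\}$, so that $M_0=W$.

The digraph $H$ is acyclic and contains every cheapest path. In particular, every vertex reaches $\rho$ in $H$.

**Lemma 7.** *The following hold for all $v$ and all $1\le i\le\ell$.*

(a) *Every path in $H$ from $v$ to $\rho$ has length at most $\pi(v)$, and $\pi(v)\le\operatorname{dist}(v,S)+s_\ell$.*

(b) *All but $M_i$ of the weight can be routed in $H$ with loads at most $8\theta_i$.*

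(c) *$M_i\le R(\theta_i)+M_{i-1}/4$.*

*Proof.* (a) The first claim follows by telescoping. A tolled vertex $u$ lies on a used path, so $\pi(u)\le s_\ell$ by (C2) and (C3). To bound $\pi(v)$, follow a shortest path from $v$ until it meets a tolled vertex or $\rho$, and continue along a cheapest path.

(b) For each $v$ with $w_v>0$ and $\pi(v)<s_i$, multiply its flow by $w_v/r_v\le8\theta_i$. Discard all other flow.

(c) The window $I=[s_{i-1},s_i]$ has length $2\theta_i$. For $u\neq\rho$, let $\zeta_u$ be the length of $I\cap[\pi(u)-z_u,\pi(u)]$, and write $\zeta(P)=\sum_{u\in P\setminus\{\rho\}}\zeta_u$.

Along a cheapest path the intervals $[\pi(u)-z_u,\pi(u)]$ are disjoint. Such a path has $\zeta(P)\le2\theta_i$, and has $\zeta(P)=0$ unless its starting vertex has $\pi>s_{i-1}$. By (C1)–(C3),

$$\sum_u\zeta_u=\sum_Py_P\,\zeta(P)\le2\theta_i\cdot\frac{M_{i-1}}{8\theta_i}=\frac{M_{i-1}}4 .$$

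Now take any path $P$ to $\rho$ that starts at a vertex with $\pi\ge s_i$. Consecutive vertices $u,u'$ satisfy $\pi(u)-z_u\le\tau_{uu'}+\pi(u')$. Thus $I$ is covered by the toll intervals of $P$ together with intervals of total length $\tau(P)$. If $\tau(P)\le\theta_i$, this forces $\zeta(P)\ge\theta_i$.

An optimal $\theta_i$-flow sends at least $M_i-R(\theta_i)$ along such paths, with loads at most $\theta_i$. Hence $\theta_i(M_i-R(\theta_i))\le\theta_i\sum_u\zeta_u$. ∎

**Lemma 8.** *One can find $\theta_1,\dots,\theta_\ell$ and the associated prices such that $\theta_i\le2t_i$ and $M_i\le2^{1-i}W$ for all $i\le\ell$.*

*Proof.* Start with all $\theta_i=1$ and solve the program. Suppose $i$ is the first index with $M_i>2^{1-i}W$. Lemma 7(c) gives $R(\theta_i)>2^{-i}W$, so $\theta_i<t_i$. Raise each $\theta_h$ with $h\ge i$ to twice the present value of $\theta_i$, if it is smaller, and solve again.

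This preserves monotonicity and the bounds $\theta_h\le2t_h$. Each repetition doubles some $\theta_i$, so there are polynomially many repetitions. ∎

These values remain fixed for the rest of the section.

### 4.2 Subroutine: Layering

Among flows that route all of the weight in $H$, let $f$ be one whose vector of vertex loads, sorted in decreasing order, is lexicographically smallest (compare [18]). It is found by lexicographic linear programming: minimize the sum of the $j$ largest loads, for $j=1,2,\dots$ in turn.

**Definition 3.** Let $U_0=V\setminus S$. For $1\le i\le\ell$, let $U_i$ consist of the vertices $v$ such that every path in $H$ from $v$ to $\rho$ contains a vertex, possibly $v$, of load greater than $16\theta_i$.

These sets are nested and decreasing. Every vertex outside $U_i$ has load at most $16\theta_i$.

**Lemma 9.** *No flow of $f$ enters $U_i$, and $w(U_i)\le2^{2-i}W$.*

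*Proof.* The case $i=0$ is trivial. For $i\ge1$, call a vertex *heavy* if its load exceeds $16\theta_i$.

We claim that if $v$ has an arc of $H$ to a vertex outside $U_i$, then $v$ sends no flow to $U_i$. Otherwise some flow-carrying path from $v$ has a heavy vertex after $v$, while another path from $v$ has none. Shift a small amount of flow from the first path to the second. This lowers a heavy load and raises only loads that are strictly smaller than every heavy load, contradicting the choice of $f$.

Each vertex outside $U_i\cup\{\rho\}$ has such an arc, so no flow enters $U_i$.

Let $X$ be the set of vertices of $U_i$ that have an arc leaving $U_i$. They are heavy, and by the claim all of their flow leaves $U_i$. Thus $16\theta_i|X|\le w(U_i)$. Every path in $H$ from $U_i$ to $\rho$ meets $X$, so Lemma 7(b) gives

$$w(U_i)-M_i\le8\theta_i|X|\le w(U_i)/2 .$$

Hence $w(U_i)\le2M_i$, and Lemma 8 completes the proof. ∎

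### 4.3 Subroutine: Rounding

The three operations in the next proof, and the reason that one of them always applies, come from [7]. The difference is that we compare terminals by the *change* in their loads. With a new potential, this gives an additive error whose tail is proportional to the amount of flow being rounded.

**Lemma 10.** *Consider an acyclic flow that routes supplies of total weight $\omega$ to terminals, which have no outgoing arcs. Suppose each nonterminal has load at most $\theta$, and terminal $A$ receives $a_A$. One can compute a confluent routing of the supplies, inside the support of the flow, in which the terminals receive amounts $a'_A$ satisfying*

$$\sum_A(a'_A-a_A-3\mu\theta)_+\le2^{-\mu}\omega\qquad\text{for every integer }\mu\ge1 .$$

*Proof.* Scale so that $\theta=1$. Let $e_A$ be the amount that $A$ currently receives, minus $a_A$. We always delete arcs with zero flow, and combine parallel arcs by moving their flow onto one of them. The *auxiliary graph* has the current arcs and the reversal of each arc into a terminal. While arcs remain, apply the first possible operation.

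1. **Contract.** If the only arc out of $v$ enters a terminal, make it the sign of $v$ and merge $v$ into that terminal. The supply of $v$ still counts as received there.
2. **Cancel.** If the auxiliary graph has a simple directed cycle of length at least three, decrease the flow on its forward arcs and increase the flow on the arcs it reverses, at equal rates, until some arc is empty.
3. **Choose.** Take a terminal $A$ whose only incoming arc is $(v,A)$, where $v$ also has an arc to another terminal $B$. Let these arcs carry $x$ and $x'$ respectively. If $e_A+x'\le e_B$, move $x'$ to $A$. Otherwise move $x$ to $B$ and declare $A$ *closed*.

Contraction and cancellation preserve flow conservation and every $e_A$. No operation increases a nonterminal load, so $x+x'\le1$. A closed terminal has no arcs and never changes again. Each operation removes an arc.

*Some operation applies.* Suppose the first two do not. Every non-isolated vertex of the auxiliary graph has an outgoing arc. So there is a strongly connected component with at least two vertices and no arcs leaving it. All its simple cycles have length two. It is therefore a bidirected tree, each edge of which joins a terminal to a nonterminal. A nonterminal leaf could be contracted. Hence any leaf is a terminal $A$, and its neighbor $v$ has a second terminal neighbor $B$.

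*The potential.* Fix $\mu$, on which the algorithm does not depend, and put

$$\psi(u)=\min\{1,\;2^{-\mu+\lfloor u_+/3\rfloor}\}.$$

This function is nondecreasing, equals $2^{-\mu}$ for $u<3$, equals $1$ for $u\ge3\mu$, and satisfies $\psi(u+3)\le2\psi(u)$.

Give a closed terminal potential $(e_A-3\mu)_+$. Give any other terminal potential $\int_{-a_A}^{e_A}\psi$, which is at least $(e_A-3\mu)_+$. The total is initially $2^{-\mu}\omega$. It suffices to show that operation 3 never increases it.

If $x'$ moves to $A$, the change is $\int_{e_A}^{e_A+x'}\psi-\int_{e_B-x'}^{e_B}\psi\le0$.

Otherwise $e_B+x<e_A+1$, so the potential of $B$ rises by at most $x\,\psi(e_A+1)$. The potential of $A$ falls by at least this much:

- If $e_A-x>3\mu$, it falls by at least $x$.
- If $e_A<2$, it falls to zero from $2^{-\mu}(a_A+e_A)\ge2^{-\mu}x=x\,\psi(e_A+1)$.
- In the remaining case, it falls to zero from at least $\int_{e_A-2}^{e_A}\psi\ge2\psi(e_A-2)\ge\psi(e_A+1)$. ∎

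### 4.4 Combining the pieces

*Proof of Theorem 5.* Let $J$ consist of $1$ and the indices $2\le j\le\ell$ with $\theta_j>\theta_{j-1}$. The *layer* $Y_j=U_{j-1}\setminus U_j$ is empty unless $j\in J$. Starting from $f$, we round the layers in increasing order of $j$.

Before round $j$, the flow still agrees with $f$ on all arcs with tails in $U_{j-1}$. Outside $U_{j-1}$, it follows signs that have already been fixed. Thus every flow-carrying arc that leaves $Y_j$ leads to a definite door, and we regard it as an arc to that door.

Apply Lemma 10 with $Y_j$ as the nonterminals, the doors as the terminals, and $\theta=16\theta_j$. The supply of $v\in Y_j$ is $w_v$ plus its inflow from $U_j$. These supplies total at most $w(U_{j-1})\le2^{3-j}W$. So the changes $\delta_{j,e}$ in the flow through the doors $e$ satisfy

$$\sum_e(\delta_{j,e}-48\mu\theta_j)_+\le2^{-\mu}\,2^{3-j}W\qquad(\mu=1,2,\dots).\tag{2}$$

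After the last round, give every vertex that still lacks a sign an arbitrary outgoing arc of $H$. Since $H$ is acyclic, the result is a plan $F$.

*Indices $i\le\ell$.* After the rounds with $j\le i$, all weight outside $U_i$ has its final route, and this route avoids $U_i$. Suppose a branch $B$ with door $e$ contains such weight. Then the tail of $e$ lies outside $U_i$, so $f(e)\le16\theta_i$ and

$$w(B\setminus U_i)\le16\theta_i+\sum_{j\in J,\,j\le i}\delta_{j,e}.$$

Use (2) with $\mu=2(i-j+1)$. The numbers $\theta_j$ for $j\in J$ are distinct powers of two, so

$$\sum_{j\in J,\,j\le i}(i-j+1)\theta_j=\sum_{h\le i}\;\sum_{j\in J,\,j\le h}\theta_j\le\sum_{h\le i}2\theta_h=s_i .$$

The thresholds in (2) therefore sum to at most $96s_i$. Also $16\theta_i\le8s_i$. It follows that

$$Q_F(104s_i)\le w(U_i)+\sum_{j\le i}2^{-2(i-j+1)}\,2^{3-j}W\le8\cdot2^{-i}W.\tag{3}$$

Lemmas 7(a) and 8 give $D_F(s_i)\le M_i\le2\cdot2^{-i}W$ and $s_i\le4T_i$. Lemma 4 now gives the required bound.

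*Indices $i>\ell$.* By (3) at index $\ell$, every branch has weight at most

$$104s_\ell+8\cdot2^{-\ell}W\le104s_\ell+8t_1\le424\,T_i.$$

By Lemma 7(a),

$$D_F(s_\ell+t_i)\le w\{v:\operatorname{dist}(v,S)>t_i\}\le R(t_i)\le2^{-i}W.$$

Since $s_\ell+t_i\le4T_i$, Lemma 4 again applies. ∎

## 5 Full problem: sink location

If at most $k$ vertices have positive weight, we make them the sinks. We assume from now on that this is not the case.

### 5.1 Subroutine: Repair

The next lemma uses extra sinks to deal with the weight that a plan leaves behind.

**Lemma 11.** *Given a plan $F$ with sinks $S$, and numbers $L>0$ and $\gamma\ge0$, one can mark part of the weight and compute a plan $F'$ with the following properties.*

1. *$d_{F'}(v)\le\min\{d_F(v),L\}+\operatorname{dist}(v,S)$ for all $v$.*
2. *At most $2N_F(L)$ weight is marked, and each branch of $F'$ contains at most $\gamma$ of it.*
3. *Each branch of $F$ has unmarked weight at most $L$. The unmarked weight of each branch of $F'$ lies in a single branch of $F$.*
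4. *The number $m$ of additional sinks is zero or satisfies $m\gamma<2N_F(L)$.*

*Proof.* Keep the signs on $C=\{v:d_F(v)\le L\}$, a set containing $S$. Direct all other vertices along a shortest path forest to $C$, and mark all their weight. In each branch of $F$, mark just enough further weight that at most $L$ is unmarked. The total marked is at most $D_F(L)+Q_F(L)\le2N_F(L)$.

Now scan the non-sink vertices of the new forest from the leaves upward. Whenever the current subtree of a vertex has marked weight greater than $\gamma$, make that vertex a sink and detach the subtree. The detached subtrees are disjoint, which gives property 4. Detaching only shortens routes and splits branches, so properties 1–3 hold. ∎

### 5.2 Minmax location

As usual for bottleneck problems [15], we guess the optimum. Try every power of two $T\le2(w(V)+\sum_e\tau_e)$, and take the smallest for which the construction below opens at most $k$ sinks. We show that every $T\ge\mathrm{OPT}$ succeeds, and that a successful $T$ gives cost $O((\Delta+\log k)T)$.

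Delete all edges longer than $T$, and all vertices farther than $T$ from every vertex of positive weight. The deleted vertices have weight zero and are attached arbitrarily at the end. In each remaining component $K$, with distances measured in $K$, do the following.

1. Let $Z=\{v\in K:w_v>T\}$.
2. Start with $Z'=\emptyset$. While some vertex is farther than $14T$ from $Z\cup Z'$, add one such vertex to $Z'$. The distance to the empty set is infinite.
3. Apply Theorem 5 to $S=Z\cup Z'$, obtaining $F$. (If $S$ holds all the weight of $K$, any plan will do.)
4. Apply Lemma 11 with $L=1000(\ell+1)T$ and $\gamma=80(\Delta+1)T$.

Routes now have length at most $L+14T$, and branches have weight at most $L+\gamma$. By Lemma 4 the cost is at most $2(L+\gamma)$. If $|S|\le k$, then $\kappa\le\Delta k$, so this is $O((\Delta+\log k)T)$.

**Lemma 12.** *If $T\ge\mathrm{OPT}$, the construction opens at most as many sinks in $K$ as an optimal plan does.*

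*Proof.* Let $S^*$ be the optimal plan's sinks in $K$. Its routes from vertices of positive weight have length at most $T$, so they survive the deletions. Every vertex of $K$ is within $T$, in $K$, of a vertex of positive weight. Hence every vertex of $K$ is within $2T$ of $S^*$.

A non-sink of weight greater than $T$ cannot empty in time, so $Z\subseteq S^*$. Put $k'=|S^*\setminus Z|$.

First we show $|Z'|\le\lceil k'/2\rceil$. This is clear if $|Z\cup Z'|=1$. Otherwise each $u\in Z'$ is farther than $14T$ from some vertex. Edges have length at most $T$, so there is a vertex $u'$ with $4T<\operatorname{dist}(u,u')\le5T$. The members of $S^*$ nearest to $u$ and to $u'$ are distinct, and both are within $7T$ of $u$. The balls of radius $7T$ around the members of $Z'$ are disjoint and avoid $Z$. Thus $2|Z'|\le k'$.

Each sink in $S^*\setminus Z$ serves weight at most $(\Delta+1)T$. Send all other weight along its optimal route, stopping at the first vertex of $S$. This is a $T$-flow, so $R_S(T)\le k'(\Delta+1)T$. By Corollary 6(a), the number of sinks added in step 4 is at most

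$$2N_F(L)/\gamma\le40R_S(T)/\gamma\le k'/2 .$$

The total is at most $|Z|+\lceil k'/2\rceil+\lfloor k'/2\rfloor=|S^*|$. ∎

This proves the minmax part of Theorem 1.

### 5.3 Minsum location

For a plan $F$ and a nonempty vertex set $S$, define

$$\Phi(F)=\sum_vw_vd_F(v)+\sum_Bw(B)^2,\qquad g(S)=\sum_vw_v\operatorname{dist}(v,S)+\sum_{v\notin S}w_v^2 .$$

Integrating Lemma 4 gives $\Phi(F)/3\le\operatorname{cost}_1(F)\le2\Phi(F)$. If $F$ has sinks $S$, then $g(S)\le\Phi(F)$. The function $g$ is a $k$-median cost with an additional charge for each vertex's own queue. The appendix proves the following by local search.

**Lemma 13.** *For each $j$, one can find a set of $j$ vertices that minimizes $g$ within a factor $6$ among sets of size at most $j$.*

Let $F^*$, with sinks $S^*$, minimize $\Phi$ among plans with at most $k$ sinks. Put $\beta=\Delta\Phi(F^*)$. We must find a plan with $\Phi=O(\beta)$.

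Let $m\ge0$ be the largest integer such that some set of at most $k-m$ vertices has $g\le2\beta$. Lemma 13 gives a set $S$ of $k-m$ vertices with $g(S)\le12\beta$. Let $L$ be a power of two within a factor $2$ of $\sqrt{\beta/(m+1)}$. There are polynomially many candidates for $m$ and $L$. The algorithm tries all of them and keeps the plan with the least $\Phi$.

The next lemma says that congestion around $S$ can be substantial only if $m$ is large.

**Lemma 14.** $\displaystyle\int_0^LR_S(t)\,dt=O(\beta)$.

*Proof.* For $s\in S^*\setminus S$, let $u_s$ be the weight of the tree of $F^*$ rooted at $s$. Let $P_s$ be a shortest path from $s$ to $S$, and let $\lambda_s$ be its length.

The tree of $s$ has at most $\Delta$ branches, and $\lambda_s\le d_{F^*}(v)+\operatorname{dist}(v,S)$ for each of its vertices $v$. Therefore

$$\sum_su_s^2\le2g(S)+2\Delta\Phi(F^*)\le26\beta,\qquad\sum_su_s\lambda_s\le\Phi(F^*)+g(S)\le13\beta.\tag{4}$$

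Scan $S^*\setminus S$ in nondecreasing order of $\lambda_s$. *Keep* $s$ if $P_s$ is vertex-disjoint from the paths kept so far, and otherwise *drop* it. Let $X$ be the set of dropped sinks.

A dropped sink $s$ is within $2\lambda_s$ of a kept sink. So for any $X'\subseteq X$,

$$g(S^*\setminus X')\le\Phi(F^*)+\sum_{s\in X'}(2u_s\lambda_s+w_s^2).$$

For $X'=X$ the sum is at most $26\beta+12\beta=38\beta$. Its $\lfloor|X|/38\rfloor$ smallest terms thus total at most $\beta$. The choice of $m$ now gives $|X|\le38(m+1)$. By the Cauchy–Schwarz inequality and (4), the trees of the dropped sinks have total weight

$$\sum_{s\in X}u_s=O\big(\sqrt{(m+1)\beta}\big)=O(\beta/L).\tag{5}$$

Now let $v$ lie in the tree of a sink $s\in S^*\setminus X$. Let $b(v)$ be the weight of its branch in $F^*$, with $b(s)=0$. Define

$$q_v=d_{F^*}(v)+2b(v)+\begin{cases}\lambda_s+2u_s&\text{if }s\notin S,\\0&\text{if }s\in S.\end{cases}$$

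By (4), $\sum_vw_vq_v=O(\beta)$.

Given $t$, route every such $v$ with $q_v\le t$ along $F^*$ to $s$, and then along $P_s$ if $s\notin S$. Stop at the first vertex of $S$ and remove any loops. These routes have length at most $t$.

Consider the load at any vertex outside $S$. The first parts of the routes come from a single branch, and contribute at most $t/2$. The second parts come from a single kept path, and also contribute at most $t/2$. So we have a $t$-flow, and

$$R_S(t)\le\sum_{s\in X}u_s+w\{v:q_v>t\}.$$

Integrate over $[0,L]$ and use (5). ∎

Apply Theorem 5 to $S$, obtaining $F$. Corollary 6(b) with $p=1$ gives $\int_0^LN_F(t)\,dt=O(\beta)$. By Lemma 4 and the monotonicity of $N_F$,

$$\sum_vw_v\min\{d_F(v),L\}=O(\beta),\qquad\sum_B\min\{w(B),L\}^2=O(\beta),\qquad N_F(L)=O(\beta/L).$$

Apply Lemma 11 with $\gamma=2N_F(L)/(m+1)$. It adds at most $m$ sinks, so $F'$ has at most $k$. By property 1,

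$$\sum_vw_vd_{F'}(v)\le O(\beta)+g(S)=O(\beta).$$

By properties 2 and 3, the sum of the squared branch weights of $F'$ is at most

$$2\sum_B\min\{w(B),L\}^2+4\gamma N_F(L)=O(\beta)+O\Big(\frac{\beta^2}{(m+1)L^2}\Big)=O(\beta),$$

where $B$ ranges over the branches of $F$. Thus $\Phi(F')=O(\beta)$, which completes the proof of Theorem 1.

## 6 Lower bounds

### 6.1 Dependence on $k$ and $p$

We use Håstad's theorem [12] in the following form. Given a CNF formula with exactly three literals per clause, it is NP-hard to distinguish between the case that it is satisfiable and the case that every assignment falsifies at least $1/9$ of its clauses.

As in [7], we arrange gadgets in a binary tree. The gadgets of [7] rely on edge directions, whereas ours use long edges.

**The gadget.** Let the formula have $q$ clauses. Edges are *short*, of length $1$, or *long*, of length $\Lambda$. Here $\Lambda$ is a multiple of $q$ exceeding the number of vertices in the final graph.

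- For each variable, join two vertices by two internally disjoint paths of short edges, one for each of its literals. Chain these pieces together by short edges to form the *spine*. The spine starts at the *input* and ends at the *first output*.
- Add a separate path of short edges, the *collector*. It ends at the *second output*.
- For each clause, add a vertex of weight $\Lambda/q$.
- For each occurrence of a literal, reserve two adjacent interior vertices on that literal's path. Join one by a long edge to the clause vertex. Join the other by a long edge to a collector vertex reserved for this occurrence.

Take a complete binary tree of gadgets with $h$ levels. Join each output by a short edge to the input of a child or, on the last level, to its own sink. Give the root's input weight $\Lambda$. All other weights are zero.

The graph has maximum degree $3$, total weight $2^h\Lambda$, and $k=\kappa=2^h$. Its size is polynomial when $h=O(\log q)$.

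**Lemma 15.** *If the formula is satisfiable, some plan has $\operatorname{cost}_\infty\le6\Lambda$. In the other case, every plan has $N_F(t)\ge\Lambda$ for all $t<h\Lambda/18$.*

*Proof.* Fix a satisfying assignment. In each gadget, route the input along the false literal paths to the first output. Route each clause through the two vertices of a true occurrence, and then along the collector to the second output. Attach the remaining vertices arbitrarily.

Each output carries weight $\Lambda$. Each vertex of positive weight uses at most two long edges, so its route has length at most $3\Lambda$. Lemma 4 gives the first claim.

For the second claim, let $P$ be the route from the root's input. The gadgets are joined by bridges, so $P$ crosses $h$ gadgets from input to output. If it uses a long edge in at least half of them, its length is at least $h\Lambda/2$.

Otherwise, in at least $h/2$ gadgets, $P$ stays on the spine and traverses one literal path for each variable. Declare those literals false. At least $q/9$ clauses of that gadget then have all three neighbors on $P$, and so belong to the branch containing $P$. This branch has weight at least $\Lambda+h\Lambda/18$.

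In both cases, Lemma 4 gives the claim. ∎

For $p\ge h$, the optimal $\operatorname{cost}_p$ is at most $12\Lambda^{1+1/p}$ in the first case and at least $(h/18)\Lambda^{1+1/p}$ in the second. The gap is $h/216$. Taking $h=\lfloor p\rfloor$, or $h=\lceil\log_2q\rceil$ when $p=\infty$, proves part 2 of Theorem 3.

For part 1, also give each intended sink weight $h\Lambda$. A plan that does not choose exactly these $k$ sinks has $\operatorname{cost}_\infty\ge h\Lambda$, so the gap is preserved.

### 6.2 Dependence on $\Delta$

Vertex cover is APX-hard on cubic graphs [1]. Thus there is an $\varepsilon>0$ such that, unless P = NP, one cannot distinguish in polynomial time whether a cubic graph has a cover of size $k$ or has none of size at most $(1+\varepsilon)k$. Components can be treated separately, so assume the graph is connected. If it has $q$ edges, we may also assume $k\ge q/3$.

Let $M=\lfloor\Delta/3\rfloor$. Replace each edge by $M$ parallel paths with two edges of length $1$. Give the middle vertices weight $1$ and the original vertices weight $0$.

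If there is a cover of size $k$, use it as the sink set and send each middle vertex to an adjacent sink. Then $\operatorname{cost}_\infty\le2$ and $\operatorname{cost}_1\le2Mq$.

In the other case, consider any plan with at most $k$ sinks. At least $\varepsilon k\ge\varepsilon q/3$ original edges have no sink at an endpoint or a middle vertex. Otherwise, we could move the middle sinks to endpoints and add one endpoint of each remaining edge, producing a cover that is too small.

For each such edge, at least $M/2$ middle vertices point to the same endpoint. Hence at least $\varepsilon q/9$ distinct non-sink vertices each receive a group of at least $M/2$ middle vertices. These groups are disjoint, and each lies in one branch. So

$$N_F(M/4)\ge Q_F(M/4)\ge\varepsilon qM/36.$$

It follows that $\operatorname{cost}_\infty\ge M/4$ and $\operatorname{cost}_1\ge\varepsilon qM^2/144$. Both gaps are $\Omega(\Delta)$, which proves part 3.

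## 7 Conclusion

For undirected networks of uniform capacity, the best polynomial time ratio is $\Theta(\Delta+\log k)$ for minmax sink location and $\Theta(\Delta)$ for minsum sink location, unless P = NP. Section 4 constructed one plan for given sinks that is within $O(\min\{p,\log2\kappa\})$ of optimal in every $L_p$ norm. Section 5 used its evacuation curve to choose the sinks.

We have not optimized constants or running times. The proofs require uniform capacities and sinks placed at vertices. The graphs in Section 6 need not be planar, so better ratios may be possible for planar road networks.

## References

1. P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science* 237, 2000.
2. V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala and V. Pandit. Local search heuristics for $k$-median and facility location problems. *SIAM Journal on Computing* 33(3), 2004.
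3. R. Belmonte, Y. Higashikawa, N. Katoh and Y. Okamoto. Polynomial-time approximability of the $k$-sink location problem. arXiv:1503.02835.
4. R. Benkoczi, B. Bhattacharya, Y. Higashikawa, T. Kameda and N. Katoh. Minsum $k$-sink problem on path networks. arXiv:1810.10631.
5. B. Bhattacharya, M. J. Golin, Y. Higashikawa, T. Kameda and N. Katoh. Improved algorithms for computing $k$-sink on dynamic path networks. arXiv:1609.01373.
6. D. Chen and M. J. Golin. Minmax tree facility location and sink evacuation with dynamic confluent flows. arXiv:1607.08041. Extended version: arXiv:1803.09289.
7. J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram and A. Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. *Journal of the ACM* 54(4), 2007.
8. L. Fleischer and M. Skutella. Quickest flows over time. *SIAM Journal on Computing* 36(6), 2007.
9. L. R. Ford and D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Operations Research* 6(3), 1958.
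10. M. J. Golin, H. Khodabande and B. Qin. Non-approximability and polylogarithmic approximations of the single-sink unsplittable and confluent dynamic flow problems. *ISAAC*, 2017. arXiv:1709.10307.
11. A. Gupta and K. Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554.
12. J. Håstad. Some optimal inapproximability results. *Journal of the ACM* 48(4), 2001.
13. Y. Higashikawa, M. J. Golin and N. Katoh. Multiple sink location problems in dynamic path networks. *Theoretical Computer Science* 607, 2015. See also arXiv:1405.5613.
14. Y. Higashikawa, N. Katoh, J. Teruyama and K. Watase. Almost linear time algorithms for minsum $k$-sink problems on dynamic flow path networks. arXiv:2010.05729.
15. D. S. Hochbaum and D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *Journal of the ACM* 33(3), 1986.
16. B. Hoppe and É. Tardos. The quickest transshipment problem. *Mathematics of Operations Research* 25(1), 2000.
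17. F. P. Kelly, A. K. Maulloo and D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. *Journal of the Operational Research Society* 49(3), 1998.
18. N. Megiddo. Optimal flows in networks with multiple sources and sinks. *Mathematical Programming* 7, 1974.
19. F. B. Shepherd and A. Vetta. The inapproximability of maximum single-sink unsplittable, priority and confluent flow problems. arXiv:1504.00627.

## Appendix: Proof of Lemma 13

We adapt the single-swap algorithm of [2], using the analysis of [11]. Start with any set $S$ of $j$ vertices. While swapping a member for a non-member lowers $g$ by more than $g(S)/(6j)$, make the swap. Since $g$ is a nonnegative integer, this stops after polynomially many steps.

Let $S$ be the final set. Adding vertices never increases $g$, so there is an optimal set $O$ of size exactly $j$. Write $g=g_1+g_2$, where $g_1$ is the distance term.

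For $o\in O$, let $\eta(o)$ be a nearest member of $S$. If $o$ is the only preimage of $\eta(o)$, set $\sigma(o)=\eta(o)$. Suppose this defines $\sigma$ on $a$ elements. At most $(j-a)/2$ members of $S$ have two or more preimages, so at least $(j-a)/2$ have none. Extend $\sigma$ by mapping the remaining elements of $O$ to these members, at most two to each.

Let $S_o=(S\setminus\{\sigma(o)\})\cup\{o\}$. This is either a swap or a subset of $S$. Hence

$$\sum_{o\in O}\big(g(S_o)-g(S)\big)\ge-g(S)/6 .$$

*The distance term.* Assign each vertex to a nearest center in $S$ and a nearest center in $O$. To bound $g_1(S_o)$, send the vertices whose $O$-center is $o$ to $o$. Send any other vertex $v$ served by $\sigma(o)$ to $\eta(o')$, where $o'\ne o$ is its $O$-center.

By construction $\eta(o')\ne\sigma(o)$. The triangle inequality shows that this second kind of move increases the distance of $v$ by at most $2\operatorname{dist}(v,O)$. Each member of $S$ is removed at most twice, so

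$$\sum_o\big(g_1(S_o)-g_1(S)\big)\le5g_1(O)-g_1(S).$$

*The queue term.* Every member of $S\cap O$ is its own preimage. So if $\sigma(o)\ne o$, then $\sigma(o)\in S\setminus O$. Therefore

$$\sum_o\big(g_2(S_o)-g_2(S)\big)\le2\sum_{v\in S\setminus O}w_v^2-\sum_{v\in O\setminus S}w_v^2\le2g_2(O)-g_2(S).$$

Combining the three inequalities gives $-g(S)/6\le5g(O)-g(S)$, that is, $g(S)\le6g(O)$. ∎
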